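\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{Z}_{\geq 0}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\M{\mathcal{M}}
\def\HH{\mathsf{H}}
\def\IC{\mathrm{IC}}
\def\IH{\mathrm{IH}}
\def\CC{\mathrm{CC}}
\def\Sp{\mathrm{Sp}}
\def\Vol{\mathrm{Vol}}
\def\reg{\mathrm{reg}}

\begin{document}
\begin{center}
{\Large\bf Lattice Points in the Newton Polytopes of

Characteristic Cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{A{\scriptsize BSTRACT}.}
We prove that the multidegree of the characteristic cycle of an intersection cohomology complex is dually Lorentzian, and hence has saturated Newton polytope, although the cycle is reducible in general. Log-concavity theorems for singular projective varieties and for non-simple lattice polytopes follow.

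\section{Introduction}

Let $Z$ be an irreducible closed subvariety of $V=\C^n$, and let $\IC_Z$ be its intersection cohomology complex. The characteristic cycle
\[\CC(\IC_Z)=\sum_\Lambda m_\Lambda[\Lambda]\]
is an effective $n$-dimensional cycle in $T^*V=V\times V^*$, see Kashiwara and Schapira \cite{KS}. Each $\Lambda$ is the conormal variety of a subvariety of $Z$, and that of $Z$ itself occurs once. The cycle encodes the Euler characteristics of the stalks of $\IC_Z$, which for Schubert varieties are, up to sign, the values at $1$ of Kazhdan--Lusztig polynomials. It is irreducible for Schubert varieties in Grassmannians (Bressler, Finkelberg and Lunts \cite{BFL}), but not for all Schubert varieties of type A (Kashiwara and Saito \cite{KSa}).

Our subject is the Newton polytope of the multidegree of this cycle. The Newton polytope of a polynomial is the convex hull of its exponent vectors, and is called saturated if it has no other lattice points. Monical, Tokcan and Yong \cite{MTY} proved or conjectured saturation for many polynomials of algebraic combinatorics. Fink, M\'esz\'aros and St.~Dizier \cite{FMS} established it for Schubert and key polynomials, and Fan, Guo, Peng and Sun \cite{FGPS} showed that the lattice points for a key polynomial are generated by two elementary moves.

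A general reason for saturation emerged afterwards. The multidegree of an {\it irreducible} variety has saturated Newton polytope \cite{CCLMZ,CCMM}, and its coefficients obey the Hodge index inequalities expressed by the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}, see also Aluffi \cite{Alu}. Irreducible varieties underlie the theorem of Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS} on Schur polynomials, and the recent theorems of Nguyen-Dang and Wang \cite{NDW} and Cid-Ruiz \cite{Cid} on key, Schubert and Grothendieck polynomials. For reducible cycles both conclusions can fail, even in the Lagrangian case: the cycle $[V\times 0]+[0\times V^*]$ has bidegree $t_1^n+t_2^n$. We show that they never fail for $\CC(\IC_Z)$, whatever the singularities of $Z$.

Let $x_1,\ldots,x_n$ and $\xi_1,\ldots,\xi_n$ be dual coordinates on $V$ and $V^*$. A grading
\[\deg x_i=a_i\in\N^\ell\setminus\{0\},\qquad \deg \xi_i=b_i\in\N^\ell\]
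is called {\it admissible} if the ideal of $Z$ is homogeneous and $a_i+b_i$ is a vector $a_0$ independent of $i$. The second condition says that the symplectic form is homogeneous. Each $\Lambda$ then has a multidegree $\mathcal{C}(\Lambda;t)$, a form of degree $n$ in $t=(t_1,\ldots,t_\ell)$ with nonnegative coefficients. Set
\[\I_Z(t)=\sum_\Lambda m_\Lambda\,\mathcal{C}(\Lambda;t)=\sum_\alpha c_\alpha t^\alpha .\]
Write $e_1,\ldots,e_\ell$ for the unit vectors, and $\alpha!=\alpha_1!\cdots\alpha_\ell!$.

\begin{theo}\label{main}
For every irreducible closed subvariety $Z\subseteq V$ and every admissible grading, $\I_Z$ is dually Lorentzian in the sense of \cite{RSW}. That is, for $N>n$ and $\kappa=(N,\ldots,N)$, the polynomial
\[\I_Z^\vee(u)=\sum_\alpha c_\alpha\frac{u^{\kappa-\alpha}}{(\kappa-\alpha)!}\]
is Lorentzian. Consequently:
\begin{itemize}
\item[(i)] the Newton polytope of $\I_Z$ is a generalized permutohedron, and a vector $\alpha$ is one of its lattice points if and only if $t^\alpha$ appears in $\mathcal{C}(\Lambda;t)$ for some component $\Lambda$;
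\item[(ii)] $c_\alpha^2\geq c_{\alpha+e_i-e_j}\,c_{\alpha-e_i+e_j}$ for all $\alpha$, $i$ and $j$.
\end{itemize}
\end{theo}

When the characteristic cycle is irreducible, Theorem \ref{main} follows from the results quoted above. A small reducible example is the cone $Z\subset\C^3$ over a smooth plane curve of degree $D\geq 2$, with $a_i=(1,0)$ and $b_i=(0,1)$. Here
\[\I_Z=D\,t_1t_2^2+D(D-1)\,t_1^2t_2+(D-1)\,t_1^3,\]
where the last term comes from the cotangent space at the vertex. We shall see in Section \ref{back} that, for a suitable grading, the multidegree of $Z$ is the leading coefficient of $\I_Z$ in one of the variables. For a matrix Schubert variety, $\I_Z$ is therefore a Kazhdan--Lusztig deformation of the double Schubert polynomial $\mathfrak{S}_w(x,-y)$ \cite{KM}, and Theorem \ref{main} extends the saturation of $\mathfrak{S}_w$ to the whole deformation.

The case of two variables already gives new inequalities for intersection cohomology. Let $X\subseteq\PP^{n-1}$ be an irreducible variety of dimension $k\geq 1$. Let $X_i$ be a general linear section of dimension $i$, and put
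\[\chi_i=\sum_j(-1)^j\dim \IH^j(X_i),\qquad \delta_i=(-1)^i(\chi_i-2\chi_{i-1}+\chi_{i-2}),\]
where $\chi_{-1}=\chi_{-2}=0$.

\begin{coro}\label{polar}
The sequence $\delta_0,\delta_1,\ldots,\delta_k$ is nonnegative and log-concave, and has no internal zeros.
\end{coro}

For smooth $X$ the $\delta_i$ are the polar degrees, and Corollary \ref{polar} follows from the Khovanskii--Teissier inequalities on the conormal variety. The closest earlier results for singular varieties also concern irreducible cycles, namely the graph of a gradient map (Huh \cite{Huh}) and the conormal variety alone (Maxim, Rodriguez, Wang and Wu \cite{MRWW}). Zak \cite{Zak} used polar degrees to bound the Betti numbers of smooth varieties in terms of the degree and the sectional genus. Corollary \ref{polar} gives such a bound with no hypothesis on the singularities.

\begin{coro}\label{betti}
Let $D$ be the degree of $X$, and let $g$ be the geometric genus of $X_1$. Then, for $0\leq i\leq k$,
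\[\dim\IH^i(X)-\dim\IH^{i-2}(X)\leq D\left(2+\frac{2g-2}{D}\right)^{i}.\]
\end{coro}

For $i=k$, smooth hypersurfaces show that the bound is asymptotically sharp as $D\to\infty$.

Corollary \ref{polar} also applies to lattice polytopes. Let $P$ be a $k$-dimensional lattice polytope whose lattice points affinely generate the lattice. For a nonempty face $Q$, let $\Vol(Q)$ be its normalized volume, and let $\lambda_Q$ be the value at $1$ of the toric $g$-polynomial of a cross-section of the normal cone of $Q$, with $\lambda_P=1$.

\begin{coro}\label{toric}
The numbers
\[\sum_Q(-1)^{k-\dim Q}\binom{\dim Q+1}{j+1}\lambda_Q\Vol(Q)\qquad(0\leq j\leq k)\]
form a nonnegative log-concave sequence with no internal zeros.
\end{coro}

The version with Euler obstructions in place of $\lambda_Q$ describes the conormal variety, compare Matsui and Takeuchi \cite{MT}. Corollary \ref{toric} covers all integral generalized permutohedra, in particular the Newton polytopes of key polynomials and the Bruhat interval polytopes, which need not be simple. For the octahedron, which is the Newton polytope of the key polynomial $\kappa_{(0,0,1,1)}$, the sequence is $4,12,8,4$.

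Our proof of Theorem \ref{main} replaces the irreducibility of a cycle by the simplicity of $\IC_Z$. Section \ref{back} recalls Kashiwara's construction of characteristic cycles and Saito's Hodge--Riemann relations. In Section \ref{proof}, we deform $Z\times Z$ to the normal cone of the diagonal. The identity of $\IC_Z$ extends to an intersection cohomology class on the total space, and the square of this class is a multiple of $\I_Z$. After passing to a general slice, the class spans the lowest degree of a module satisfying the Hodge--Riemann relations, and this forces the Lorentzian property. Such modules were studied by Elias and Williamson \cite{EW} for convolutions on flag varieties, and by Amini, Huh and Larson \cite{AHL} in general. The corollaries are deduced in Section \ref{cors}.

\section{Characteristic cycles and intersection forms}\label{back}

Varieties are complex and sheaves have rational coefficients. The notation $D^{\geq j}$ refers to ordinary cohomology sheaves. For a variety $Y$ of pure dimension, $\IC_Y$ is normalized to be perverse. For $F\subseteq Y$ closed, $\IH^k_F(Y)=H_F^{k-\dim Y}(Y,\IC_Y)$. We use the standard theory of perverse sheaves \cite{BBD} and the following property of slices \cite[Section 5.4]{GM}.
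\begin{itemize}
\item[(T)] Restriction to a closed submanifold transverse to a Whitney stratification commutes with $Rj_*$ and $j^!$ for inclusions $j$ of locally closed unions of strata. Up to shift, it preserves intersection cohomology complexes and their duality pairings.
\end{itemize}

A finite subset of $\N^\ell$ is M-convex if it is the set of lattice points of an integral generalized permutohedron, that is, of a lattice polytope whose edges are parallel to vectors $e_i-e_j$. A form of degree $d$ with nonnegative coefficients is {\it Lorentzian} if it is zero, or if its support is M-convex and the Hessian of each partial derivative of order $d-2$ has at most one positive eigenvalue. Limits of Lorentzian polynomials are Lorentzian \cite[Theorem 2.25]{BH}. Parts (i) and (ii) of Theorem \ref{main} follow from its first assertion, by the definition and by \cite[Proposition 4.4]{BH} respectively.

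An admissible grading defines an action of $T=(\C^*)^\ell$ on $T^*V$. It is the cotangent lift of the action on $V$ composed with a scaling of the fibers, so it preserves each $\Lambda$. Fix $N>n$ and put
\[B=(\PP^N)^\ell,\qquad d=\ell N-n.\]
For a $T$-variety $Y$, let $Y_B\to B$ be the associated bundle with fiber $Y$, normalized so that a coordinate of degree $a$ gives the line bundle $\OO(a)$. Let $h=(h_1,\ldots,h_\ell)$ be the hyperplane classes of $B$. The multidegree of $\Lambda$ is defined by $[\Lambda_B]=\mathcal{C}(\Lambda;h)$ in $H^{2n}((T^*V)_B)=H^{2n}(B)$. Its coefficients are nonnegative because the vector bundle $(T^*V)_B$ is globally generated. Expanding the power below, we get
\begin{equation}\label{dual}
\I_Z^\vee(u)=\frac1{d!}\int_B\I_Z(h)\,(u_1h_1+\cdots+u_\ell h_\ell)^d.
\end{equation}

Suppose for a moment that the last entry of every $a_i$ is $0$ and that of every $b_i$ is $1$. Let $\Lambda$ be the conormal variety of $Z'\subseteq Z$. Its intersection with the zero section is a polynomial in $t_\ell$, in which the coefficient of $t_\ell^j$ is an equivariant homology class of complex dimension $j$ on $Z'$. Over $Z'_\reg$ this intersection is the top Chern class of the twisted cotangent bundle. Hence $\mathcal{C}(\Lambda;t)$ has leading term $\mathcal{C}(Z';t)\,t_\ell^{\dim Z'}$, and $\I_Z$ has leading term $\mathcal{C}(Z;t)\,t_\ell^{\dim Z}$, as stated in the introduction.

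We next recall how $\CC(\IC_Z)$ is constructed. Write $K=\IC_Z$, and let $\Sigma$ be the support of $\CC(K)$. The deformation of $V\times V$ to the normal cone of the diagonal $\Delta$ is
\[\D=V\times V\times\C,\qquad \phi\colon\D\to V\times V,\qquad \phi(x,s,q)=(x,x+qs).\]
The fiber $\D_0=\{q=0\}$ is the tangent bundle of $V$. The specialization of a complex $\F$ on $V\times V$ is the nearby cycle complex $\Sp(\F)=\psi_q(\phi^*\F)$, taken without shift \cite{Ver}. It is conic on $\D_0$, and is perverse if $\F$ is.

Let $E$ be a vector bundle of rank $n$ with zero section $i$, and let $p$ be the projection of $E^*$. The Fourier--Sato transform $\F\mapsto\F^\wedge$ sends conic complexes on $E$ to conic complexes on $E^*$. It commutes with base change and satisfies, functorially,
\begin{equation}\label{fourier}
(i_*\G)^\wedge=p^*\G,\qquad Rp_*(\F^\wedge)=i^!\F.
\end{equation}
Moreover, $\F\mapsto\F^\wedge[n]$ is an exact functor on perverse sheaves invariant under scaling up to monodromy. See \cite[Sections 3.7 and 10.3]{KS}.

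Consider morphisms $\Q\to\F\to\Q[2n]$ on a variety, where $\F$ is supported on a closed subset $A$. The first factors uniquely through $\Q_A$, so the pair defines a class in $H^{2n}_A$ that lifts the composite. We call it the {\it localized class} of the pair. It is compatible with pullback. For a chain $\Q\to\F\to\F'\to\Q[2n]$ with both middle terms supported on $A$, it may be computed from either $\F$ or $\F'$.

Since $K$ is self-dual,
\begin{equation}\label{hom}
\Delta^!(K\boxtimes K)=R\mathcal{H}om(K,K).
\end{equation}
Since $\mathrm{End}(K)=\Q$, there are nonzero morphisms
\begin{equation}\label{unit}
\Delta_*\Q_V\longrightarrow K\boxtimes K\longrightarrow\Delta_*\Q_V[2n],
\end{equation}
each unique up to a scalar.

\begin{theo}[\mdseries{Kashiwara--Schapira \cite[Sections 5.4 and 9.4]{KS}}]\label{kas}
The complex $\Sp(K\boxtimes K)^\wedge$ is supported on $\Sigma$. Applying $\Sp(\,\cdot\,)^\wedge$ to \eqref{unit} gives morphisms
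\[\Q_{T^*V}\longrightarrow\Sp(K\boxtimes K)^\wedge\longrightarrow\Q_{T^*V}[2n]\]
whose localized class in $H^{2n}_\Sigma(T^*V)$ is a nonzero multiple of $\CC(K)$.
\end{theo}

The middle term is the complex $\mu hom(K,K)$ of \cite{KS}, and the second assertion is the definition of the characteristic cycle given there \cite[Definition 9.4.1]{KS}.

Finally, let $\pi\colon Y\to S$ be a projective morphism, where $Y$ has pure dimension $e$ and $S$ is affine. Fix $o\in S$ and put $F=\pi^{-1}(o)$. As $F$ is compact, there is an intersection form
\[\langle\ ,\ \rangle\colon \IH_F^k(Y)\times\IH_F^{2e-k}(Y)\longrightarrow\Q.\]
Let $\HH=\bigoplus_k\HH^k$ be the quotient of $\IH_F^*(Y)$ by the radical of this form. It is a module over $H^*(Y)$, and $\HH^k$ is dual to $\HH^{2e-k}$.

\begin{theo}[\mdseries{Saito \cite[Th\'eor\`eme 5.3.1]{Sai}}]\label{saito}
Each $\HH^k$ is a pure Hodge structure of weight $k$, and first Chern classes of line bundles act on $\HH$ with type $(1,1)$. Let $\eta$ be ample on $Y$, and let $w\in\HH^{2p}$ be a nonzero rational class of type $(p,p)$, where $2p\leq e$. If $\eta^{e-2p+1}w=0$, then
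\[(-1)^p\langle w,\eta^{e-2p}w\rangle>0.\]
\end{theo}

Saito's theorem is phrased as a polarization of the primitive parts of the perverse cohomology sheaves of $R\pi_*\IC_Y$. To compare the two statements, note that $\HH$ is the image of the map from the costalk of $R\pi_*\IC_Y$ at $o$ to its stalk. This map vanishes on every shifted simple summand whose support is not $\{o\}$, and is an isomorphism on the others. So $\HH^k$ is the summand with strict support $\{o\}$ of the $(k-e)$-th perverse cohomology sheaf. For smooth $Y$, see also de Cataldo and Migliorini \cite{dCM}.

\section{Proof of Theorem \ref{main}}\label{proof}

We begin with a criterion for the Lorentzian property. Keep the notation of Theorem \ref{saito}.

\begin{theo}\label{crit}
Suppose that $\dim Y=2r+d$ with $r,d\geq0$, that $\IH^k_F(Y)=0$ for $k<2r$, and that $\IH_F^{2r}(Y)$ is spanned by one class $v$. Let $\zeta_1,\ldots,\zeta_\ell$ be first Chern classes of globally generated line bundles on $Y$. Then
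\[(-1)^r\langle v,(u_1\zeta_1+\cdots+u_\ell\zeta_\ell)^d\,v\rangle\]
is a Lorentzian polynomial.
\end{theo}

\pf Adding a small rational multiple of an ample class to each $\zeta_j$ and passing to the limit, we may assume that the $\zeta_j$ are ample. Write
\[[\eta_1,\ldots,\eta_d]=(-1)^r\langle v,\eta_1\cdots\eta_d\,v\rangle.\]
We make two claims about rational ample classes $\eta_1,\ldots,\eta_d$.
\begin{itemize}
\item[(a)] $[\eta_1,\ldots,\eta_d]\geq0$.
\item[(b)] For $d\geq2$, the quadratic form $\zeta\mapsto[\eta_1,\ldots,\eta_{d-2},\zeta,\zeta]$ on the span of the $\zeta_j$ has at most one positive eigenvalue.
\end{itemize}

We first show that $d$ can be lowered when $d\geq2$. After scaling $\eta_1$, embed $Y$ in $S\times\PP^M$ so that $\eta_1$ is the hyperplane class. Let $Y'$ be cut out by a general hyperplane, and put $F'=F\cap Y'$. If $i$ is the inclusion of $F$, then $i^!\IC_Y$ lies in nonnegative perverse degrees. Since $F\setminus F'$ is affine, Artin vanishing gives
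\[H^j_c(F\setminus F',i^!\IC_Y)=0\qquad(j<0).\]
By (T), the restriction $\IH^k_F(Y)\to\IH^k_{F'}(Y')$ is therefore bijective for $k\leq\dim Y-2$, and in particular for $k\leq 2r$. Thus $Y'$ and $v'=v|_{Y'}$ satisfy the hypotheses with $d-1$ in place of $d$. Moreover, $\langle v',fv'\rangle=\langle v,\eta_1fv\rangle$ for $f\in H^{2d-2}(Y)$. It remains to prove (a) for $d\leq1$ and (b) for $d=2$.

Let $\bar v$ be the image of $v$ in $\HH^{2r}$. Both claims are trivial if $\bar v=0$. Otherwise $\HH^{2r}$ is one-dimensional, so $\bar v$ has type $(r,r)$. Let $\eta$ be ample.

Case 1. $d\leq 1$. The class $\eta^{d+1}\bar v$ lies in the dual of $\HH^{2r-2}=0$, and so vanishes. Theorem \ref{saito} gives (a).

Case 2. $d=2$. Let $\zeta$ be a rational combination of the $\zeta_j$ with $[\eta,\zeta]=0$. The class $\eta\zeta\bar v$ lies in the dual of $\HH^{2r}=\Q\bar v$ and pairs to zero with $\bar v$, so it vanishes. Since $\zeta\bar v$ has type $(r+1,r+1)$, Theorem \ref{saito} gives $[\zeta,\zeta]\leq0$. Hence the form is negative semidefinite on a subspace of codimension at most one, which proves (b).

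By (a), the bracket is monotone in each ample argument. Any ample class is dominated by a multiple of any other, so the bracket is either zero on all tuples of ample classes or positive on all of them. In the first case our polynomial is zero. In the second, all its coefficients are positive, so its support is M-convex, and (b) is the condition on the Hessians.
\qed

\medskip
We return to $Z\subseteq V$. Put $r=\dim Z$ and, as before, $d=\ell N-n$. The next theorem realizes $\I_Z$ by an intersection form.

\begin{theo}\label{real}
There are data $\pi\colon Y\to S$, $o$ and $v$ satisfying the hypotheses of Theorem \ref{crit}, a morphism $Y\to B$, and a rational number $\epsilon\neq0$, such that
\[\langle v,fv\rangle=\epsilon\int_B\I_Z(h)\,f\qquad\text{for all } f\in H^{2d}(B).\]
\end{theo}

To construct $Y$, let $T$ act on $\D$ by
\[\deg x_i=a_i,\qquad \deg s_i=-b_i,\qquad \deg q=a_0.\]
Admissibility makes $x_i+qs_i$ homogeneous of degree $a_i$. Let $W\subseteq\D$ be the closure of
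\[\{(x,s,q)\colon q\neq0,\ x\in Z,\ x+qs\in Z\}\cong Z\times Z\times\C^*.\]
This is an irreducible variety of dimension $2r+1$. It is stable under $T$ and under the maps $(x,s,q)\mapsto(x,cs,q/c)$ for $c\in\C^*$.

Let $\M=\IC_W[-1]$, extended by zero to $\D$. It equals $\Q[2r]$ on $W_\reg$ and $\phi^*(K\boxtimes K)$ on $\{q\neq0\}$. In particular,
\[\psi_q\M=\Sp(K\boxtimes K).\]
Let $\iota\colon\D_0\to\D$ be the inclusion. As $\IC_W$ has no nonzero subobject or quotient supported on $\D_0$, the conic complexes $\iota^*\M$ and $\iota^!\M[2]$ are perverse. The cone of the natural map $\iota^*\M\to\psi_q\M$ is the perverse sheaf of vanishing cycles, so this map is injective. By duality, $\iota^!\M[2]$ is a quotient of $\psi_q\M$. Theorem \ref{kas} and the exactness of the Fourier--Sato transform now show that
\begin{equation}\label{supp}
(\iota^*\M)^\wedge[n]\ \text{ and }\ (\iota^!\M)^\wedge[n+2]\ \text{ are perverse and supported on }\Sigma.
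\end{equation}

Let $i\colon O\to\D$ be the inclusion of $O=\{s=0\}=V\times\C$. Put
\[U=Z_\reg\times\C^*\subseteq O,\]
with inclusion $j\colon U\to O$. The complex $\G=i^!\M$ is supported on $\overline U=Z\times\C$. Since $U$ is a submanifold of codimension $r$ in $W_\reg$, its Thom class identifies $\G|_U$ with $\Q_U$. The following lemma extends the Thom class over the singularities of $W$.

\begin{lem}\label{costalk}
The complex $\G$ lies in $D^{\geq0}$, and the restriction map $\mathcal{H}^0(\G)\to j_*\Q_U$ is an isomorphism of sheaves.
\end{lem}

\pf Over $\{q\neq0\}$, the complex $\G$ is the pullback of $R\mathcal{H}om(K,K)$, by \eqref{hom}. The latter lies in $D^{\geq0}$ because $K$ is perverse. The sections of its zeroth cohomology sheaf over an open set $\Omega\subseteq V$ are the endomorphisms of $K|_\Omega$. Since intermediate extension is fully faithful, these are the locally constant functions on $\Omega\cap Z_\reg$. This proves the lemma over $\{q\neq0\}$.

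Let $k\colon O\cap\D_0\to O$ be the inclusion, and let $k'$ be the inclusion of its complement. Since $O\cap\D_0$ is the zero section of $\D_0$, \eqref{fourier} gives
\[k^!\G=Rp_*\bigl((\iota^!\M)^\wedge\bigr).\]
A perverse sheaf whose support has dimension at most $n$ lies in $D^{\geq-n}$. As $\dim\Sigma=n$, it follows from \eqref{supp} that $(\iota^!\M)^\wedge\in D^{\geq2}$, and hence $k^!\G\in D^{\geq2}$. The triangle
\[k_*k^!\G\longrightarrow\G\longrightarrow Rk'_*k'^*\G\]
then shows that $\G\in D^{\geq0}$ and $\mathcal{H}^0(\G)=k'_*\mathcal{H}^0(k'^*\G)=j_*\Q_U$.
\qed

\medskip
We now twist over $B$. Let $\M_B$ be the shift of $\IC_{W_B}$ that equals $\Q[2r]$ on the smooth locus, and put $\G_B=i^!\M_B$. Locally over $B$ these are pullbacks of $\M$ and $\G$, so Lemma \ref{costalk} holds for $\G_B$. The Thom class of $U_B$ therefore extends uniquely to a class in $H^0(O_B,\G_B)$, that is, to a morphism
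\[v_B\colon i_*\Q_{O_B}\longrightarrow\M_B.\]
The duality pairing of intersection cohomology is a morphism $\M_B\otimes\M_B\to\Q_{\D_B}[4n]$. As $O_B$ has codimension $n$, the adjoint of $v_B$ for this pairing is a morphism
\[v_B^*\colon\M_B\longrightarrow i_*\Q_{O_B}[2n].\]
Define
\[\gamma=v_B^*\circ v_B\in H^{2n}(O_B)=H^{2n}(B).\]
Equivalently, $\gamma$ corresponds to the square of $v_B$ in $H^{4n}_{O_B}(\D_B)$ under the Thom isomorphism.

\begin{lem}\label{class}
We have $\gamma=\epsilon\,\I_Z(h)$ for some rational number $\epsilon\neq0$.
\end{lem}

\pf The locus $q=0$ in $O_B$ is $V_B$, and the restriction $H^*(O_B)\to H^*(V_B)$ is an isomorphism. So it suffices to compute $\gamma$ on $V_B$.

The locus $q=0$ in $\D_B$ is a vector bundle over $V_B$ with fiber coordinates $s_i$ of degrees $-b_i$. Its dual is $(T^*V)_B$. Restrict $v_B$ and $v_B^*$ to $q=0$ and take Fourier--Sato transforms. By \eqref{fourier}, we obtain morphisms
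\[\Q\longrightarrow(\iota^*\M_B)^\wedge\longrightarrow\Q[2n]\]
on $(T^*V)_B$ whose composite is the pullback of $\gamma$. The middle term is supported on $\Sigma_B$ by \eqref{supp}. Since $\Sigma_B$ has pure codimension $n$, the localized class of this pair has the form $\sum_\Lambda m'_\Lambda[\Lambda_B]$, and so
\[\gamma=\sum_\Lambda m'_\Lambda\,\mathcal{C}(\Lambda;h).\]

The numbers $m'_\Lambda$ can be computed over one point of $B$. Let $v_0$ and $v_0^*$ be the restrictions of $v_B$ and $v_B^*$ to the fiber $\D$. The natural transformation $\iota^*\to\psi_q$ is an isomorphism on $i_*\Q_O$. Hence the restrictions of $v_0$ and $v_0^*$ to $\D_0$ fit in a chain
\[i_*\Q_V\longrightarrow\iota^*\M\longrightarrow\psi_q\M\longrightarrow i_*\Q_V[2n],\]
in which the composite of the first two arrows is $\psi_q(v_0)$ and the last arrow is $\psi_q(v_0^*)$. The transforms of both middle terms are supported on $\Sigma$. Thus $\sum m'_\Lambda[\Lambda]$ is the localized class of the transforms of $\psi_q(v_0)$ and $\psi_q(v_0^*)$.

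Over $\{q\neq0\}$, the morphism $v_0$ is the pullback under $\phi$ of the morphism $\Delta_*\Q_V\to K\boxtimes K$ extending the Thom class of the diagonal in $Z_\reg\times Z_\reg$, and $v_0^*$ is the pullback of its adjoint. These two morphisms are nonzero, so they form a pair \eqref{unit}. By Theorem \ref{kas}, $\sum m'_\Lambda[\Lambda]=\epsilon\,\CC(K)$ with $\epsilon\neq0$.
\qed

\medskip
The space $O_B$ is the total space of the globally generated bundle $\OO(a_1)\oplus\cdots\oplus\OO(a_n)\oplus\OO(a_0)$. Let $\Gamma$ be its space of sections. For $\sigma\in\Gamma$, let $E_\sigma$ be the preimage of $\sigma(B)$ under the projection $\D_B\to O_B$ that forgets $s$. Thus $E_\sigma$ is a copy of the vector bundle $\bigoplus_i\OO(-b_i)$ over $B$.

Fix a Whitney stratification of $\D_B$ for which $W_B$, its smooth locus, $O_B$ and $U_B$ are unions of strata. The evaluation map $\Gamma\times B\to O_B$ is smooth. By generic smoothness, $E_\sigma$ is transverse to every stratum when $\sigma$ is general.

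\begin{lem}\label{conn}
For general $\sigma\in\Gamma$, the variety $\sigma^{-1}(U_B)$ is nonempty and connected.
\end{lem}

\pf Since every $a_i$ is nonzero, $Z$ contains the origin. Since $N>n$, the components $x_1,\ldots,x_n$ of $\sigma$ have a common zero on $B$. So $\sigma^{-1}(\overline U_B)$ is nonempty. By transversality, $A_\sigma=\sigma^{-1}(U_B)$ is dense in it, and is smooth of pure codimension $n-r$ in $B$.

Call a pair $(y,y')\in B\times B$ separated if $y$ and $y'$ differ in each of the $\ell$ factors. For a separated pair, evaluation at $y$ and $y'$ maps $\Gamma$ onto the product of the two fibers of $O_B$, because $a_0,\ldots,a_n$ are nonzero. Hence
\[J=\{(\sigma,y,y')\colon (y,y')\text{ is separated},\ y,y'\in A_\sigma\}\]
is smooth with irreducible fibers over the irreducible variety of separated pairs. So $J$ is irreducible.

For general $\sigma$, the pairs in $A_\sigma\times A_\sigma$ that are not separated form a set of dimension at most $\dim A_\sigma+\dim B-N$. This is less than $2\dim A_\sigma$, as $N>n-r$. The fiber of $J$ over $\sigma$ is therefore dense in $A_\sigma\times A_\sigma$. Since $J$ is irreducible, the monodromy over a dense open subset of $\Gamma$ acts transitively on ordered pairs of components of $A_\sigma$. It cannot send a pair of equal components to a pair of distinct ones, so there is only one component.
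\qed

\medskip
\noindent
{\it Proof of Theorem \ref{real}.}
Choose $\sigma$ general, and put $Y=W_B\cap E_\sigma$. By transversality, $Y$ has pure dimension
\[(2r+1+\ell N)-(n+1)=2r+d.\]
By (T), $\M_B|_Y$ is the shift of $\IC_Y$ that equals $\Q[2r]$ on the smooth locus.

Each $\OO(b_i)$ is globally generated. So $E_\sigma$ is a subbundle of $B\times S$, where $S=\bigoplus_iH^0(B,\OO(b_i))^*$. Let $\pi\colon Y\to S$ be the projection and let $o=0$. Then $\pi$ is projective, and $F$ is the intersection of $Y$ with the zero section of $E_\sigma$. By (T),
\[\IH^k_F(Y)=H^{k-2r}(B,\sigma^*\G_B).\]
Lemma \ref{costalk} shows that this group vanishes for $k<2r$. Together with (T), it identifies the group for $k=2r$ with $H^0(\sigma^{-1}(U_B))$. By Lemma \ref{conn}, the latter is spanned by the restriction $v$ of $v_B$. So the hypotheses of Theorem \ref{crit} hold.

Finally, (T) shows that the pairing on $Y$ is the restriction of the pairing on $\M_B$. The square of $v$ thus corresponds to $\sigma^*\gamma\in H^{2n}(B)$ under the Thom isomorphism of $E_\sigma$. By Lemma \ref{class},
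\[\langle v,fv\rangle=\int_B\sigma^*\gamma\cdot f=\epsilon\int_B\I_Z(h)\,f,\]
as required.
\qed

\medskip
\noindent
{\it Proof of Theorem \ref{main}.}
Apply Theorem \ref{crit} to the data of Theorem \ref{real}, with $\zeta_j$ the pullback of $h_j$. In view of \eqref{dual}, the polynomial $(-1)^r\epsilon\, d!\,\I_Z^\vee$ is Lorentzian. The coefficients of $\I_Z^\vee$ are nonnegative. So either $\I_Z^\vee=0$ or the constant $(-1)^r\epsilon\,d!$ is positive, and in both cases $\I_Z^\vee$ is Lorentzian.
\qed

\section{Proofs of the corollaries}\label{cors}

\noindent
{\it Proof of Corollary \ref{polar}.}
Enlarging the ambient projective space, we may assume that $k\leq n-2$. Let $Z\subset\C^n$ be the cone over $X$, with $a_i=(1,0)$ and $b_i=(0,1)$. By Theorem \ref{main}, the coefficients of $\I_Z$ form a nonnegative log-concave sequence with no internal zeros. Fix $0\leq i\leq k$ and put $m=n-1-k+i$. It suffices to show that the coefficient $c$ of $t_1^mt_2^{n-m}$ equals $\delta_i$. This is the usual count of critical points in a pencil.

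Away from the origin, $\IC_Z$ is a shifted pullback of $\IC_X$. The cotangent space at the origin contributes only to $t_1^n$, and $m<n$. Hence $c$ is the intersection number of the projectivization of $\CC(\IC_X)$ in $\PP^{n-1}\times(\PP^{n-1})^*$ with a product $\Pi\times\Pi'$ of linear subspaces of dimensions $m$ and $n-m$.

Take $\Pi$ general, so that $X\cap\Pi=X_i$. Let $A\subset\Pi$ be a general linear subspace of codimension two, and let $\Pi'$ consist of the hyperplanes containing $A$. Both $\Pi$ and $A$ are transverse to a Whitney stratification of $X$. The intersection points are then the stratified critical points on $X_i$ of the pencil of hyperplanes of $\Pi$ through $A$. They are nondegenerate and lie outside $A$. At a critical point belonging to $\Lambda$, the vanishing cycles of $\IC_{X_i}$ have dimension $m_\Lambda$.

The total space of the pencil has intersection cohomology Euler characteristic $\chi_i+\chi_{i-2}$, and its general fiber over $\PP^1$ has $\chi_{i-1}$. Adding the contributions of the critical points gives
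\[\chi_i+\chi_{i-2}=2\chi_{i-1}+(-1)^ic.\]
Thus $c=\delta_i$.
\qed

\medskip
\noindent
{\it Proof of Corollary \ref{betti}.}
We have $\delta_0=D$ and $\delta_1=2D+2g-2$. Corollary \ref{polar} therefore gives
\[\delta_i\leq\delta_0\left(\frac{\delta_1}{\delta_0}\right)^i=D\left(2+\frac{2g-2}{D}\right)^i.\]
Put $\beta_i=\dim\IH^i(X)$ and $\beta_i'=\dim\IH^i(X_i)$, both zero for $i<0$. By the weak Lefschetz theorem \cite{GM}, the map $\IH^j(X)\to\IH^j(X_i)$ is bijective for $j<i$ and injective for $j=i$. Hence $\beta_i'\geq\beta_i$, and Poincar\'e duality on $X_i$ gives
\[\chi_i=(-1)^i\beta_i'+2\sum_{j<i}(-1)^j\beta_j.\]
It follows that
\[\delta_i=(\beta_i'-\beta_{i-2})+2(\beta'_{i-1}-\beta_{i-1})+(\beta'_{i-2}-\beta_{i-2})\geq\beta_i-\beta_{i-2},\]
which proves the corollary.
\qed

\medskip
\noindent
{\it Proof of Corollary \ref{toric}.}
We may assume that $k\geq1$. The lattice points of $P$ define a finite morphism from the toric variety $X_P$ to projective space. By hypothesis it is birational onto its image $X$, so $\IC_X$ is the direct image of $\IC_{X_P}$. Along the torus orbit of a face $Q$, the local intersection cohomology of $X_P$ lies in even degrees and has total dimension $\lambda_Q$ \cite{Fie}.

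Let $f=\dim Q\geq1$. By Khovanskii's formula \cite{Kho}, $j\geq 0$ general hyperplanes cut the orbit of $Q$ in a variety of Euler characteristic
\[(-1)^{f-j}\binom{f-1}{j-1}\Vol(Q),\]
where $\binom{f-1}{-1}=0$. The sum of these numbers over all faces, weighted by $\lambda_Q$, is $\chi_{k-j}$, provided that a vertex is counted as $1$ for $j=0$ and as $0$ otherwise. Since
\[\binom{f-1}{j-1}+2\binom{f-1}{j}+\binom{f-1}{j+1}=\binom{f+1}{j+1},\]
the face $Q$ contributes $(-1)^{k-f}\binom{f+1}{j+1}\lambda_Q\Vol(Q)$ to $\delta_{k-j}$. The same expression gives the contribution of a vertex. So the $j$-th number in Corollary \ref{toric} is $\delta_{k-j}$, and Corollary \ref{polar} applies.
\qed

\end{document}
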